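\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\eq#1{eq.~(\ref{#1})}
\def\half{\tfrac12}
\def\one{\mathbf{1}}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}
\def\MM{\mathcal{M}}

\title{Higgs alignment without decoupling from a\\ collectively broken Higgs family symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A softly broken symmetry of the two-Higgs doublet model can explain why the observed Higgs boson resembles that of the Standard Model (SM), provided that vector-like fermions are added. In the existing construction the symmetry-breaking scalar masses are logarithmically divergent, so a low cutoff and some extra fine-tuning are required. We remove both requirements. We give a renormalizable three-generation model with $N$ doublets whose dimension-four terms are U($N$) invariant and which can reproduce arbitrary Yukawa matrices. We prove that its symmetry-breaking scalar masses are not additively renormalized at any loop order, and that its top sector is the unique minimal one with this property among those with weak-singlet partners. We compute the one-loop deviation from Higgs alignment and bound it uniformly in the symmetry-breaking parameters. In the flavor-aligned two-doublet model with no bare mass splitting, the mass of the second doublet is predicted and the vacuum aligns itself with the top Yukawa coupling. A lightest top partner at 1.5~TeV gives $m_A\simeq 300$--$400$~GeV, and the misalignment is suppressed by a loop factor times $m_b^2/m_t^2$ if the bottom partners have a similar mass.
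\end{abstract}

\section{Introduction}

The measured couplings of the 125 GeV Higgs boson agree with the Standard Model (SM)~\cite{LHC}. Additional scalar doublets are still allowed, but only if one neutral mass eigenstate points almost along the vacuum expectation value (vev) in field space. This Higgs alignment limit~\cite{GH,align} is automatic when the other scalars are very heavy. If they are light enough to be produced at the LHC, it calls for an explanation.

Haber~\cite{Haber}, building on Refs.~\cite{DHR,DEH,HS}, has described such an explanation in the two-Higgs doublet model (2HDM). A symmetry of the scalar potential enforces alignment. It is extended to the Yukawa sector by giving each SM fermion one vector-like partner, and the partner masses break it softly. The symmetry-breaking scalar masses then depend logarithmically on the cutoff $\Lambda$ and on unknown threshold corrections. Because these masses control the deviation from alignment, $\Lambda$ was taken near 30~TeV, and tunings as severe as $5\%$ were admitted in addition to the one that sets the electroweak scale. An ultraviolet completion was left as an open problem.

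Two other approaches each avoid part of this difficulty. A quartic potential with the full Higgs family symmetry is aligned for any scalar mass matrix~\cite{DP,Pilaftsis,Benakli}, but in those models the Yukawa couplings break the symmetry through dimension-four terms. In the dark matter model of Pierce and Thaler~\cite{PT}, two exchange symmetries are broken collectively and the splitting between the doublets is finite. However, the second doublet there is inert, so that it neither mixes with the Higgs boson nor couples to pairs of SM fermions.

Can one have purely soft breaking, no cutoff dependence, general Yukawa couplings and alignment for arbitrary symmetry-breaking masses, all in one model? In this paper we show that one can. Theorem~1 removes the cutoff dependence to all orders, for any number of doublets. Theorem~2 shows that the top sector is minimal and unique. Theorem~3 gives the one-loop misalignment and a bound on it. In Section~\ref{sec:model} we apply these results to the 2HDM, where they yield a prediction for the mass of the second doublet and a sum rule for its couplings.

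The tools that we use are known. SM fermions acquire their Yukawa couplings by mixing with messengers, as in Ref.~\cite{FN}. Collective breaking comes from little Higgs models~\cite{LH}; see Ref.~\cite{Vecchi} for its use with top partners. It was noted in Ref.~\cite{DEH} that the Yukawa interaction of that paper is U(2) invariant. Spurion arguments for all-order relations in the 2HDM appear, for example, in Ref.~\cite{CM}.

\section{The Higgs alignment limit and Higgs family symmetries}
\label{sec:align}

Consider hypercharge-one doublets $\Phi_a$, with $a=1,\ldots,N$ and $N\geq2$. Repeated indices $a,b$ are summed. Let $G\subseteq{\rm U}(N)$ be a Higgs family group that acts irreducibly on the doublets. For $N=2$ this covers the three symmetries $\mathbb{Z}_2\otimes\Pi_2$, U(1)$_{\rm PQ}\otimes\Pi_2$ and SO(3) that enforce alignment in Ref.~\cite{Haber}. The scalar potential is
\beq
\mathcal{V}=Y_{ab}\Phi_a^\dagger\Phi_b+\mathcal{V}_4\,,\qquad Y=m_0^2\,\one+B\,,
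\eeq
where $\mathcal{V}_4$ is $G$-invariant and the traceless hermitian matrix $B$ breaks $G$ softly. We do not address the tuning of $m_0^2$ that fixes $v=246$~GeV, which is present already in the SM.

In the Higgs basis only $\HH_1$ has a vev, $\langle\HH_1^0\rangle=v/\sqrt2$. By gauge invariance, the terms of the neutral effective potential that are linear in the other fields have the form
\beq\label{Tdef}
\mathcal{V}_{\rm eff}\supset\sum_{k\geq2}T_k(X)\,\HH_1^{0*}\HH_k^0+{\rm h.c.}\,,\qquad X\equiv|\HH_1^0|^2\,.
\eeq
Put $\HH_1^0=(v+h)/\sqrt2$. The minimum conditions and the coefficients of the mixing terms $v^2h\,{\rm Re}\bigl[Z_6^{(k)}\sqrt2\,\HH_k^0\bigr]$ are
\beq\label{Zdef}
T_k(\half v^2)=0\,,\qquad Z_6^{(k)}=T_k'(\half v^2)\,.
\eeq
At tree level in the 2HDM, $T_2=Y_3+Z_6X$ in the usual notation. Higgs alignment is the statement that all the $Z_6^{(k)}$ vanish.

For $G={\rm U}(N)$ the quartic potential is
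\beq\label{V4}
\mathcal{V}_4=\half\lambda(\Tr K)^2+\half\lambda_4\bigl[\Tr K^2-(\Tr K)^2\bigr]\,,\qquad K_{ab}=\Phi_a^\dagger\Phi_b\,.
\eeq
Take $\lambda>0$ and $\lambda_4\leq0$. Let $Y_1<Y_2\leq\cdots$ be the eigenvalues of $Y$, with $Y_1<0$. Then $\mathcal{V}\geq Y_1\Tr K+\half\lambda(\Tr K)^2$, with equality only if the vev lies along the lowest eigenvector. The global minimum is therefore neutral and exactly aligned for any $B$~\cite{DP,Pilaftsis,Benakli}. For $N=2$,
\beq\label{masses}
m_h^2=\lambda v^2\,,\qquad m_H^2=m_A^2=Y_2-Y_1\,,\qquad m_{H^\pm}^2=m_A^2-\half\lambda_4v^2\,.
\eeq

In the model of Ref.~\cite{Haber}, a top partner of mass $M_T$ and Yukawa coupling $y$ splits the eigenvalues of $Y$ by
\beq\label{old}
\frac{3y^2}{4\pi^2}M_T^2\ln(\Lambda/M_T)\,,
\eeq
apart from threshold corrections of order $\kappa M_T^2$. The divergence means that the coefficients $\kappa$ are free parameters which cannot naturally be set to zero.

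\section{Extending the symmetry to the Yukawa sector}
\label{sec:yuk}

We take all SM fermions to be $G$-singlets. For each of $\bar u,\bar d,\bar e$ in each generation we add a full $G$-multiplet of vector-like weak singlets, as shown in Table~\ref{fields}. All fermions are two-component fields, and neutrinos are left massless.

\begin{table}[h]
\centering
\caption{Hypercharges and $G$-representations. Each fermion comes in three generations.\label{fields}}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|cc|ccc|ccc|ccc|}
\hline
 & $\Phi_a$ & $q$ & $\ell$ & $\bar u$ & $\bar U_a$ & $U_a$ & $\bar d$ & $\bar D_a$ & $D_a$ & $\bar e$ & $\bar E_a$ & $E_a$\\
\hline
U(1)$_Y$ & $1$ & $\frac13$ & $-1$ & $-\frac43$ & $-\frac43$ & $\frac43$ & $\frac23$ & $\frac23$ & $-\frac23$ & $2$ & $2$ & $-2$\\
$G$ & $N$ & $1$ & $1$ & $1$ & $\bar N$ & $N$ & $1$ & $N$ & $\bar N$ & $1$ & $N$ & $\bar N$\\
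\hline
\end{tabular}
\end{table}

The fermion couplings and masses are
\begin{align}
-\mathcal{L}_F={}&q\,\Phi_a\,y_u\bar U_a+U_a\bigl(m_u\bar U_a+\mu_{ua}\bar u\bigr)
+q\,\Phi_a^\dagger\,y_d\bar D_a+D_a\bigl(m_d\bar D_a+\mu_{da}\bar d\,\bigr)\nonumber\\
&+\ell\,\Phi_a^\dagger\,y_e\bar E_a+E_a\bigl(m_e\bar E_a+\mu_{ea}\bar e\bigr)+{\rm h.c.}\label{LF}
\end{align}
For $f=u,d,e$, the quantities $y_f$, $m_f$ and $\mu_{fa}$ are $3\times3$ matrices, with $m_f$ invertible. The terms in $y_f$ and $m_f$ are the most general $G$-invariant ones, and they are in fact U($N$) invariant. Only the masses $\mu_{fa}$ break the symmetry.

The breaking is collective. If $\mu_f=0$, the symmetry is manifest. If $m_f=0$, it is also exact, because it can then be taken to act trivially on $U_a$, $D_a$ or $E_a$.\footnote{The collective breaking of Ref.~\cite{PT} uses a Yukawa coupling in which the scalar and both fermions are family doublets. No such coupling is SU(2) invariant, so that construction does not extend to \eq{V4}.}

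Consider one sector and drop the label $f$. At $v=0$ the massless fields obey $\bar U_a=-m^{-1}\mu_a\bar u$. After normalizing them, we find the low-energy Yukawa matrices
\beq\label{yhat}
\hat y_a=-y\,m^{-1}\mu_a\bigl[\one+\mu_b^\dagger(mm^\dagger)^{-1}\mu_b\bigr]^{-1/2}\,.
\eeq
Every set of Yukawa matrices is obtained in this way. Given the $\hat y_a$, choose any invertible $y$ such that $S\equiv\hat y_a^\dagger(yy^\dagger)^{-1}\hat y_a<\one$, and put $\mu_a=-my^{-1}\hat y_a(\one-S)^{-1/2}$. The bracket in \eq{yhat} is then $(\one-S)^{-1}$, and \eq{yhat} is satisfied. In particular, the fermion masses and the CKM matrix are unconstrained.

\medskip
\textbf{Theorem 1}: In a mass-independent renormalization scheme, the following hold to all orders of perturbation theory.
\begin{enumerate}
\item[(i)] The dimension-four terms remain $G$-invariant and \eq{LF} keeps its form.
\item[(ii)] The matrices $\mu_{fa}$ of a given sector are renormalized by one common factor.
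\item[(iii)] The beta function of $B$ is linear and homogeneous in $B$.
\end{enumerate}

\textit{Proof.} Counterterms are polynomials in the masses, of the degree required by dimensional analysis. Their coefficients are those of the massless theory~\cite{Collins}. They are therefore invariant under the symmetries of the massless theory when the masses are transformed as spurions. In particular, the dimension-four counterterms are $G$-invariant.

In the massless theory the fields $U_{a}$ and $\bar u$ have only gauge interactions. Hence, besides $G$, there is a symmetry ${\rm U}(3N)_U\times{\rm U}(3)_{\bar u}$, and similarly in the other two sectors. (The anomalies of the U(1) factors have no effect in perturbation theory.) Write the spurions as the $3N\times3N$ matrix $\bm m=\one_N\otimes m$ and the $3N\times3$ matrix $\bm\mu$ with blocks $\mu_a$.

Fermion mass counterterms are linear in the spurions. The only covariant possibilities are $\delta\bm\mu=z\bm\mu$, with $z$ a number, and $\delta\bm m=\bm m Z$, with $Z$ a $G$-invariant matrix acting on the $\bar U_a$. By Schur's lemma, $Z$ and the wave function renormalization of $\bar U_a$ are proportional to $\delta_{ab}$. This proves (i) and (ii).

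The counterterm for $\Phi_a^\dagger\Phi_b$ is a sum of terms linear in $Y$ and terms quadratic in the fermion masses. The three ${\rm U}(3N)$ symmetries allow only the products $\bm m^\dagger\bm m$, $\bm m^\dagger\bm\mu$, $\bm\mu^\dagger\bm m$ and $\bm\mu^\dagger\bm\mu$ within a single sector. The U(3) symmetry of that sector eliminates the two mixed products and reduces the last to $\Tr\bm\mu^\dagger\bm\mu$. The surviving quantities $\one_N\otimes m^\dagger m$ and $\Tr\bm\mu^\dagger\bm\mu$ are $G$-invariant, and so is $m_0^2\one$. By Schur's lemma their contributions are proportional to $\delta_{ab}$. Only terms linear in $B$ can therefore renormalize $B$. $\square$

\medskip
Thus $B=0$ is stable under renormalization, and a small $B$ needs no tuning. The same counting applies to unknown physics at a scale $\Lambda$, provided that it respects the symmetries of the massless theory and contains no other spurions. The first product of fermion masses that breaks $G$ is $\bm m^\dagger\bm\mu\bm\mu^\dagger\bm m$. Threshold corrections to $B$ are then suppressed by $1/\Lambda^2$, and there is no analog of $\kappa$.

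\section{Calculable symmetry-breaking squared masses}
\label{sec:pot}

We now compute the finite effects. In the down-type sector, with rows $(d,D_a)$ and columns $(\bar D_a,\bar d\,)$, the mass matrix in a neutral background is
\beq
\MM=\begin{pmatrix}\Upsilon&0\\ \bm m&\bm\mu\end{pmatrix},\qquad \Upsilon=\bigl(\Phi_1^{0*}y,\ldots,\Phi_N^{0*}y\bigr)\,.
\eeq
Its one-loop potential~\cite{CW} is $-(c_f/8\pi^2)\int_0^\infty s\,ds\,\ln\det(s+\MM\MM^\dagger)$. Here $s$ is the squared Euclidean momentum, $c_u=c_d=3$ and $c_e=1$. The lower right block of $s+\MM\MM^\dagger$ is field independent. Taking its Schur complement gives, up to a constant,
\begin{align}
\mathcal{V}_f&=-\frac{c_f}{8\pi^2}\int_0^\infty s\,ds\,\Tr\ln\bigl[s+\Phi_a^{0*}\Phi_b^0\,\GG_{ab}(s)\bigr]\,,\label{Vf}\\
\GG&=\bm y\bigl[\one-\bm m^\dagger(s+\bm m\bm m^\dagger+\bm\mu\bm\mu^\dagger)^{-1}\bm m\bigr]\bm y^\dagger\,,\label{G}
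\end{align}
where $\bm y=\one_N\otimes y$ and the $\GG_{ab}$ are $3\times3$ blocks. The lepton sector is identical. For the up-type sector the block labels $a$ and $b$ are interchanged, which affects none of the estimates below.

Separating the value at $\bm\mu=0$, we write
\begin{align}
\GG_{ab}&=\delta_{ab}\,(yy^\dagger-\omega)+\Delta_{ab}\,,\qquad \omega\equiv y\,m^\dagger m\,(s+m^\dagger m)^{-1}y^\dagger\,,\\
\Delta&\equiv\bm y\bm m^\dagger\bigl[(s+\bm m\bm m^\dagger)^{-1}-(s+\bm m\bm m^\dagger+\bm\mu\bm\mu^\dagger)^{-1}\bigr]\bm m\bm y^\dagger\,.
\end{align}
Inversion reverses the order of positive matrices, so
\beq\label{ineq}
0\leq\Delta\leq\one_N\otimes\omega\,,\qquad 0\leq\GG\leq\bm y\bm y^\dagger\,.
\eeq
Moreover, $\Delta=\mathcal{O}(s^{-2})$ at large $s$. The symmetry-breaking part of \eq{Vf} therefore converges. Its quadratic term changes the scalar mass matrix to $Y=m_0^2\one+B-W$, where
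\beq\label{W}
W_{ab}=\sum_f\frac{c_f}{8\pi^2}\int_0^\infty ds\,\Tr\Delta_{ab}\,,\qquad
\int_0^\infty ds\,\Delta=\bm y\bm m^\dagger\bigl[\ln(\bm m\bm m^\dagger+\bm\mu\bm\mu^\dagger)-\ln\bm m\bm m^\dagger\bigr]\bm m\bm y^\dagger\,.
\eeq
The matrix $W$ is finite and positive semidefinite. The fermion loops thus lower the masses of the scalar directions that couple to the light fermions.

Could a smaller fermion sector have done the same?

\medskip
\textbf{Theorem 2}: Consider a top sector with one quark doublet $q$ and $p$ vector-like weak-singlet partners of charge $\frac23$. Suppose that its Yukawa couplings are nonzero and $G$-invariant, and that exactly one of the $p+1$ antiquark singlets is massless at $v=0$. If the one-loop divergence that this sector contributes to $Y$ is proportional to $\one$, then $p\geq N$. If $p=N$, the sector is the one-generation version of \eq{LF}, up to unitary field redefinitions.

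\textit{Proof.} The Yukawa couplings form an $N\times(p+1)$ matrix. By Schur's lemma its rows are orthogonal and have a common norm $y$. We can therefore choose a basis in which the coupling is $y\,q\Phi_a\bar U_a$. In this basis the mass matrix is $(\bm m,\bm\mu)$, where $\bm m$ is now a general $p\times N$ matrix. The derivation of eqs.~(\ref{Vf}) and~(\ref{G}) is unchanged.

At large $s$ we have $\GG=y^2[\one-\bm m^\dagger\bm m/s+\mathcal{O}(s^{-2})]$. The logarithmic divergence of $Y$ is thus $(3y^2/8\pi^2)\ln\Lambda^2$ times the transpose of $\bm m^\dagger\bm m$. It is proportional to $\one$ only if $\bm m^\dagger\bm m=m^2\one_N$. If $m=0$, all $N\geq2$ fields $\bar U_a$ are massless, contrary to the hypothesis. Hence $\bm m$ has rank $N$, and $p\geq N$. For $p=N$ the matrix $\bm m/m$ is unitary and can be absorbed into the fields $U_a$. $\square$

\medskip
For $p=1$ and $N=2$ the divergence found in the proof is \eq{old}. No choice of the masses in the model of Ref.~\cite{Haber} can remove it.

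\section{The deviation from exact Higgs alignment}
\label{sec:Z6}

From now on $G={\rm U}(N)$. Since $W$ can be comparable to $v^2$ or larger, we include it in the leading-order mass matrix $Y$. By Section~\ref{sec:align}, the leading-order vacuum is then exactly aligned. We work to first order in the remaining loop corrections. It is convenient to define
\beq
L(x)\equiv\frac{-\ln x}{1-x}\,.
\eeq

\textbf{Theorem 3}: At one loop, in the Higgs basis and with $X=\half v^2$, the minimum conditions and the mixing parameters are
\begin{align}
B_{1k}&=\sum_f\frac{c_f}{8\pi^2}\int_0^\infty s\,ds\,\Tr\bigl[(s+X\GG_{11})^{-1}\Delta_{1k}\bigr]\,,\label{min}\\
Z_6^{(k)}&=\sum_f\frac{c_f}{8\pi^2}\int_0^\infty s\,ds\,\Tr\bigl[\GG_{11}(s+X\GG_{11})^{-2}\Delta_{1k}\bigr]\,.\label{Z6}
\end{align}
Let $m_{fi}^2$ be the eigenvalues of $m_f^\dagger m_f$, let $y_{fi}^2$ be the diagonal elements of $y_f^\dagger y_f$ in the corresponding eigenbasis, and let $\|y_f\|$ be the largest singular value of $y_f$. Then, for all values of the symmetry-breaking parameters $\mu_{fa}$ and $B$,
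\beq\label{bound}
\bigl|Z_6^{(k)}\bigr|\leq\sum_f\frac{c_f}{16\pi^2}\,\|y_f\|^2\sum_{i=1}^3y_{fi}^2\;L\!\left(\frac{\|y_f\|^2v^2}{2m_{fi}^2}\right).
\eeq

\textit{Proof.} The form of \eq{LF} is unchanged by the rotation to the Higgs basis. The quartic potential and its counterterms are U($N$) invariant and do not contribute to $T_k$. Expanding \eq{Vf} to first order in $\HH_k^0$ gives
\beq\label{Tk}
T_k(X)=B_{1k}-\sum_f\frac{c_f}{8\pi^2}\int_0^\infty s\,ds\,\Tr\bigl[(s+X\GG_{11})^{-1}\Delta_{1k}\bigr]\,.
\eeq
Next consider scalar and gauge loops. Choose the $\HH_k$ so that $Y$ is diagonal for $k\geq2$. The only bosonic parameter that violates the rephasing symmetry of $\HH_k$ is then $Y_{1k}=T_k(0)$. By the minimum condition, $T_k(0)=-\int_0^{v^2/2}T_k'\,dX$, which is of order $v^2$ times a loop factor. Bosonic loops therefore first contribute at two-loop order. Inserting \eq{Tk} into \eq{Zdef} gives eqs.~(\ref{min}) and~(\ref{Z6}).

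To obtain the bound, note from \eq{ineq} that each eigenvalue $g$ of $\GG_{11}$ lies in $[0,\|y\|^2]$. Hence
\beq\label{b1}
\frac{s\,g}{(s+Xg)^2}\leq\frac{g}{s+Xg}\leq\frac{\|y\|^2}{s+X\|y\|^2}\,.
\eeq
Also from \eq{ineq}, $\Delta_{ab}=\omega^{1/2}C_{ab}\,\omega^{1/2}$ for some matrix $C$ with $0\leq C\leq\one$. Since $\|C-\half\one\|\leq\half$, every off-diagonal block of $C$ has norm at most $\half$. The trace norm of $\Delta_{1k}$ is therefore at most
\beq\label{b2}
\half\Tr\omega=\half\sum_i\frac{y_i^2m_i^2}{s+m_i^2}\,.
\eeq
The integrand of \eq{Z6} is bounded by the product of the right-hand sides of eqs.~(\ref{b1}) and~(\ref{b2}). Finally, $\int_0^\infty ds\,m^2/[(s+m^2)(s+\sigma)]=L(\sigma/m^2)$, which gives \eq{bound}. $\square$

\medskip
For example, suppose that the only large Yukawa coupling is $y=0.95$ in the top sector, with $m=1.5$~TeV. Then $|Z_6|<0.07$, whatever the direction of the vacuum. The mixing angle is approximately $|Z_6|v^2/|m_A^2-m_h^2|$, which is small unless the scalars are nearly degenerate. In a generic vacuum the bound is of the size of the ordinary top-quark loop, which is present in the earlier models as well~\cite{DHR,Benakli}. We show next that the misalignment is much smaller in the vacuum that the model itself selects.

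\section{A 2HDM with Higgs alignment and flavor alignment}
\label{sec:model}

Let $N=2$. To avoid tree-level flavor-changing couplings of the second doublet, we take
\beq\label{flavor}
\mu_{ua}=n_{ua}^*\,\mu_u\,,\qquad \mu_{da}=n_{da}\,\mu_d\,,\qquad \mu_{ea}=n_{ea}\,\mu_e\,,
\eeq
where the $n_f$ are unit vectors. By Theorem~1(ii), this form is preserved to all orders above the partner masses. By \eq{yhat}, the light fermions of sector $f$ couple only to
\beq
n_f^\dagger\Phi=n_{f1}^*\bigl(\HH_1+\zeta_f\HH_2\bigr)\,,\qquad \zeta_f\equiv n_{f2}^*/n_{f1}^*\,,
\eeq
where the components refer to the Higgs basis. The low-energy theory is the flavor-aligned 2HDM~\cite{PichTuzon,GHS} with complex parameters $\zeta_f$. (For other origins of flavor alignment, see Ref.~\cite{origin}.)

To obtain closed forms, we also take $y_f$, $m_f$ and $\mu_f$ to be diagonal in generation space. The CKM matrix relates the bases used for $u_L$ and $d_L$, and it drops out of \eq{Vf}. Each fermion species $j=t,b,\tau,\ldots$ then has two partners, with masses $m$ and $M$ at $v=0$, and a Yukawa coupling $\hat y$ to $\HH_1$:
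\beq
M^2=m^2+\mu^2\,,\qquad r\equiv\frac{m^2}{M^2}\,,\qquad \hat y^2=\frac{y^2(1-r)}{1+|\zeta|^2}\,.
\eeq
The functions of Section~\ref{sec:pot} become
\beq
\Delta_{11}=\frac{\hat y^2m^2M^2}{(s+m^2)(s+M^2)}\,,\qquad \Delta_{12}=\zeta\Delta_{11}\,,\qquad \GG_{11}=\frac{y^2s}{s+m^2}+\Delta_{11}\,.
\eeq
Theorem~3 now reads
\beq\label{sumrule}
\sum_jJ_j\zeta_j=B_{12}\,,\qquad\quad Z_6=\sum_jI_j\zeta_j\,,
\eeq
where the positive coefficients are
\begin{align}
J&=\frac{c_f\,\hat y^2m^2M^2}{8\pi^2}\int_0^\infty\frac{s\,ds}{P(s)}\,,\qquad
I=\frac{c_f\,\hat y^2m^2M^2}{8\pi^2}\int_0^\infty s\,ds\,\frac{y^2s(s+M^2)+\hat y^2m^2M^2}{P(s)^2}\,,\label{JI}\\
P(s)&\equiv s(s+M^2)(s+m^2+y^2X)+\hat y^2Xm^2M^2\,.
\end{align}

These expressions simplify for $y^2v^2\ll m^2$. We can set $X=0$ in $J$ and in the first term of $I$. In the second term of $I$ we use $P\simeq(s+\hat y^2X)(s+m^2)(s+M^2)$. With $L\equiv L(r)$, partial fractions give
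\begin{align}
\int_0^\infty\frac{du}{(1+u)^2(1+ru)}&=\frac{1-rL}{1-r}\,,\\
\int_0^\infty\frac{u\,du}{(u+\epsilon)^2(1+u)^2(1+ru)^2}&=-\ln\epsilon-1+\frac{r^2(3-r)L-1-r^2}{(1-r)^2}+\mathcal{O}(\epsilon\ln\epsilon)\,.
\end{align}
To leading power in $v^2/m^2$, therefore,
\begin{align}
J&=\frac{c_f}{8\pi^2}\,\hat y^2m^2L\,,\label{J}\\
I&=\frac{c_f\,\hat y^4}{8\pi^2}\left[\ln\frac{2m^2}{\hat y^2v^2}-1+\frac{r^2(3-r)L-1-r^2+(1+|\zeta|^2)(1-rL)}{(1-r)^2}\right].\label{I}
\end{align}
As a check, the logarithm in \eq{I} is the one generated by the top-quark term in the 2HDM beta function, $16\pi^2\,dZ_6/d\ln Q\supset-12\hat y_t^4\zeta_u$.

Now set $B=0$, as Theorem~1 permits. Since $W=\sum_jJ_j(1+|\zeta_j|^2)\,n_jn_j^\dagger$, eqs.~(\ref{masses}) and~(\ref{sumrule}) give, at leading order,
\beq\label{pred}
m_A^2=\sum_jJ_j\bigl(1-|\zeta_j|^2\bigr)\,,\qquad\quad \sum_jJ_j\zeta_j=0\,.
\eeq
The fermion sector thus determines both the mass of the second doublet and the direction of the vacuum. The vev lies along the eigenvector of $W$ with the largest eigenvalue.

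If only the up-type sector is kept, this eigenvector is $n_u$. The U(1) that rephases the orthogonal components of $\Phi_a$, $U_a$ and $\bar U_a$ is then an exact symmetry of the Lagrangian and of the vacuum. In this limit alignment holds to all orders. Restoring the other sectors, with the top sector dominant, we find
\beq\label{top}
m_A^2\simeq\frac{3y^2m^2}{8\pi^2}\ln\Bigl(1+\frac{\mu^2}{m^2}\Bigr)\,,\qquad
\zeta_u\simeq-\frac{J_b\zeta_d+J_\tau\zeta_e}{J_t}\,,\qquad Z_6\simeq I_t\,\zeta_u\,.
\eeq
The first formula has the form familiar from other models with collective breaking~\cite{PT,LH}. The logarithmic derivatives of $m_A^2$ with respect to $y$, $\mu$ and $m$ are $2$, $2/L$ and $2-2/L$. Since $L>1$, none exceeds 2, and no cancellation is involved.

Table~\ref{numbers} evaluates these formulas. It also lists the tree-level shift of the top Yukawa coupling caused by mixing with the partners. The top mass is the smallest solution of $P(-m_t^2)=0$, and expanding this equation gives
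\beq
\kappa_t\equiv\frac{d\ln m_t}{d\ln v}\simeq1-\frac{m_t^2}{m^2}\,\frac{|\zeta_u|^2+r^2}{1-r}\,.
\eeq

\begin{table}[h]
\centering
\caption{The top sector for $m=1.5$~TeV, $\hat y_t=0.85$ (roughly its value at the scale $m$), $B=0$ and $|\zeta_u|\ll1$. QCD corrections and other higher-order effects are not included.\label{numbers}}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccccc|}
\hline
$r$ & $M$ (TeV) & $y$ & $m_A$ (GeV) & $I_t$ & $1-\kappa_t$\\
\hline
0.5 & 2.1 & 1.20 & 290 & 0.066 & $5\times10^{-3}$\\
0.2 & 3.4 & 0.95 & 350 & 0.065 & $5\times10^{-4}$\\
0.1 & 4.7 & 0.90 & 400 & 0.067 & $1\times10^{-4}$\\
\hline
\end{tabular}
\end{table}

For comparison, with $M_T=1.5$~TeV and $y=0.85$, \eq{old} equals $(610~{\rm GeV})^2$ for $\Lambda=30$~TeV and $(1.4~{\rm TeV})^2$ for $\Lambda=10^{10}$~GeV. The entries of Table~\ref{numbers} do not depend on $\Lambda$.

If all species have the same $m$ and $r$, then $J_b/J_t=m_b^2/m_t^2$ and $J_\tau/J_t=m_\tau^2/3m_t^2$. With the running mass ratios $m_b/m_t\simeq0.016$ and $m_\tau/m_t\simeq0.012$, and for $|\zeta_{d,e}|\lesssim10$,
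\beq
Z_6\simeq-(1.7\,\zeta_d+0.3\,\zeta_e)\times10^{-5}\,.
\eeq
Alignment is then nearly exact, although the second doublet has unsuppressed couplings to the down-type quarks and leptons. Larger deviations arise, again without tuning, if the bottom partners are heavier or if $B$ is comparable to $W$. For instance, a bottom partner near 50~TeV and $\zeta_d=1$ give $\zeta_u\approx-0.3$, $Z_6\approx-0.02$ and a mixing angle of about $1\%$.

Finally, $Z_6$ was defined at zero momentum, whereas the physical mixing is evaluated at $q^2=m_h^2$. At leading power, a loop containing $t_L$ and a partner of mass $M'$ with coupling $g$ adds $(3g^2/16\pi^2)[\ln(Q^2/M'^2)+\half]$ to the scalar kinetic term. The heavier partner couples to $n_u^\dagger\Phi$ with $g^2=ry^2$, and the lighter one couples to the orthogonal combination with $g^2=y^2$. When the top-quark loop is added, the renormalization scale $Q$ cancels from the off-diagonal term, and $Z_6v^2$ is shifted by
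\beq
\frac{3\hat y_t^2\zeta_u}{16\pi^2}\left\{(q^2-4m_t^2)\int_0^1dx\,\ln\Bigl[1-x(1-x)\frac{q^2}{m_t^2}\Bigr]-q^2\Bigl[\ln\frac{m^2}{m_t^2}-\half-rL\Bigr]\right\}.
\eeq
This is also proportional to $\zeta_u$. For the parameters of Table~\ref{numbers} it lowers the mixing by a little under $20\%$.

\section{Discussion and Conclusions}

We have constructed a model of approximate Higgs alignment without decoupling that needs no fine-tuning beyond that of the SM. Every dimension-four term respects the Higgs family symmetry. The breaking that reaches the scalar sector is finite to all orders and has been computed at one loop.

The model contains the top sector of Ref.~\cite{Haber} as a limit. For $\mu\gg m$, the field $\bar u$ pairs with one combination of the $U_a$ and decouples. What remains is the single top partner of that work, with $M_T=m$, and the first formula of \eq{top} reduces to \eq{old} with $\Lambda=M$. The cutoff has become the mass of a second partner, which can lie close to the first, and the threshold corrections are determined. Theorems~1 and~2 and \eq{W} also apply to the $\mathbb{Z}_2\otimes\Pi_2$ and U(1)$_{\rm PQ}\otimes\Pi_2$ potentials of Ref.~\cite{Haber}, for which there is in general a tree-level contribution to $Z_6$ as well. Below the partner masses, the U(2) model resembles the maximally symmetric 2HDM of Ref.~\cite{DP}, with the boundary conditions imposed at the TeV scale and with a calculable scalar mass splitting.

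The mechanism can be tested. When the top sector dominates, $L>1$ implies that the lightest top partner has a mass below about $6\,m_A$. For small $\zeta_u$ this partner couples mainly to the second doublet and decays to $tH$, $tA$ and $bH^+$, while the heavier one decays to $th$, $tZ$ and $bW^+$. The sum rule in \eq{pred} relates the couplings $\zeta_f$ to the partner masses. The partners of a light fermion can be heavier than the top partners by roughly the inverse ratio of the Yukawa couplings.

Several limitations remain. The two-doublet model needs two partners for each SM fermion instead of one. We have explained neither the electroweak scale nor the origin of the vector-like masses. We have not performed a scan against LHC and flavor data; global fits of the low-energy theory can be found in Ref.~\cite{fits}. Nor have we determined how far the couplings can be extrapolated. The new fermions accelerate the running of the hypercharge coupling, and $y>\hat y_t$ drives $\lambda$ downward faster than in the SM. These effects may call for new physics at some higher scale. If that physics respects the symmetries used in Theorem~1, it leaves the scalar mass splitting finite and changes our results only by inverse powers of its mass.

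\end{document}
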